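\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Regularity Singularities in Spherical Symmetry]{On Regularity Singularities in Spherically Symmetric Solutions of the Einstein-Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every spherically symmetric weak solution of the Einstein-Euler equations with bounded fluid variables and an affine pressure law $p=\sigma\rho+p_0$, $\sigma\neq1$, has a $C^{1,1}$ metric in suitable local coordinates, also at a centre of bounded curvature. Nothing is assumed about the shocks or their interactions. This settles the problem, open since Groah and Temple constructed Lipschitz shock wave metrics by Glimm's method in 2004, whether those metrics contain regularity singularities: they do not. For an arbitrary pressure law with sound speed between zero and the speed of light, we reach the same conclusion, away from the centre, for all entropy solutions of bounded variation. Conversely, for every such law which is not affine, we construct a bounded weak solution whose metric cannot be smoothed to $C^{1,1}$. Among these laws, the affine ones are therefore exactly those for which the field equations alone exclude regularity singularities.
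\end{abstract}

\maketitle

\section{Introduction} \label{Sec_intro}

We determine when a weak solution of the Einstein-Euler equations\footnote{Units are chosen so that the speed of light is $1$ and the coupling constant is $2$. A cosmological constant can be absorbed into $\rho$ and $p$. All function spaces are local, and regularity of a tensor means regularity of its components.}
\beq \label{EE}
G=2T,\qquad T=(\rho+p)\,W\otimes W+p\,g,\qquad p=p(\rho),
\eeq
with a spherically symmetric metric
\beq \label{metric}
g=h+r^2d\Omega^2,
\eeq
can be smoothed to $C^{1,1}$ by a change of coordinates. Here $h$ is a Lorentzian metric on an open set $Q\subset\R^2$, the area radius $r$, density $\rho$ and pressure $p$ are functions on $Q$, and the fluid velocity $W$ is a unit timelike field tangent to $Q$. At a shock wave $T$ is bounded and discontinuous, so $g$ cannot be $C^2$. The class $C^{1,1}$ is the natural substitute. In it the Picard-Lindel\"of Theorem applies to the geodesic equation, and $g$ is Minkowskian up to quadratic errors in a locally inertial frame.

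The question goes back to Groah and Temple \cite{GT}. For $p=\sigma\rho$, $0<\sigma<1$, and data of locally bounded variation, they used Glimm's method to construct weak solutions in Standard Schwarzschild Coordinates (SSC),
\beq \label{SSC}
g=-A\,dt^2+B\,dr^2+r^2d\Omega^2 .
\eeq
The fluid variables are bounded, but $A$ and $B$ are only Lipschitz continuous. Following Reintjes and Temple \cite{RT_sing}, we call a point a {\it regularity singularity} of a Lipschitz metric if no $C^{1,1}$ coordinate transformation makes the metric $C^{1,1}$ near that point. Israel's theorem excludes such points on a single smooth shock \cite{Israel,ST}. Reintjes excluded them where two shocks of different families collide in an otherwise smooth solution \cite{Reintjes,RT_no}, correcting the opposite conclusion of \cite{RT_sing}. Solutions produced by Glimm's method may contain infinitely many interacting waves. For them, \cite{RT_flat} constructs locally inertial frames point by point and records $C^{1,1}$ regularity as open. The theory of the RT-equations \cite{RT_opt} then gave $g\in W^{2,q}$ for every $q<\infty$. This is the regularity on which the theory of geodesics in \cite{RT_geo} and the singularity theorem in \cite{KRSV} are built. As explained in \cite[Sec.~6]{RT_geo}, elliptic estimates do not reach $q=\infty$.

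We show that the Groah-Temple metrics are $C^{1,1}$ in suitable coordinates near every point. The reason is an identity special to their pressure law. Let $K$ be the Gauss curvature of $h$ and set $\mu=(1-|\nabla r|^2)/r^2$. The Einstein equations bound the Hessian of $r$, so $r\in C^{1,1}$ and $\mu$ is Lipschitz. They also give
\beq \label{key}
\Box_h r=r(\mu-\rho+p),\qquad K=\mu-\rho-p .
\eeq
If $p=\sigma\rho+p_0$ and $\kappa=\frac{1+\sigma}{1-\sigma}$, the density drops out of $K-\kappa\,\Box_hr/r$. Hence the conformal metric $r^{2\kappa}h$ has Lipschitz curvature, however rough the fluid is. It is therefore $C^{1,1}$ in null coordinates, and so is $h$.\footnote{Rescaling $h$ by a power of $r$ is a standard device in two-dimensional dilaton gravity \cite{GKV}. What matters here is the choice of the exponent.}

This raises the question whether the result is an accident of the pressure law, and we answer it in two parts. For entropy solutions of bounded variation, the class in which Glimm's method works, the metric can be smoothed for every pressure law with $0<p'<1$ and $\rho+p>0$. For bounded weak solutions in general, the affine laws are the only ones among these for which it can: every other law admits regularity singularities.

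These two parts use tools from elsewhere. The first combines the relative entropy method of Dafermos and DiPerna \cite{Dafermos,DiPerna} with the conic solution operators of Oh-Tataru and Mao-Tao \cite{OT,MT,IMOT}. The second rests on the fact, due to Preiss and McMullen \cite{Preiss,McMullen} and related to Ornstein's non-inequality \cite{Ornstein}, that a bounded function need not be the divergence of a Lipschitz field. We need an example of product form, which we obtain from a construction in the spirit of the laminates in \cite{CFM}. We insert it into solutions of \eqref{EE} by the Baire category method \cite{DM,Kirchheim,DS}.

The theorems are stated in Section \ref{Sec_results} and proved in Section \ref{Sec_proofs}. Section \ref{Sec_null} constructs null coordinates for weak solutions, and Section \ref{Sec_conditions} contains three lemmas on metric smoothing which do not involve the fluid. Section \ref{Sec_discussion} describes what remains open.

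\section{Statement of results} \label{Sec_results}

\subsection{Weak solutions}

We write the equations in a form invariant under bi-Lipschitz changes of coordinates. A {\it null coframe} on $Q$ is a pair of $1$-forms with $\theta^\pm,d\theta^\pm\in L^\infty$, whose $2\times2$ matrix of components takes values, locally, in a compact convex set of invertible matrices. It defines the metric $h=-2\theta^+\theta^-$. Given a Lipschitz function $r>0$, define the bounded connection form $\omega$ and bounded functions $r_\pm$ by
\beq \label{structure}
d\theta^\pm=\mp\,\omega\wedge\theta^\pm,\qquad dr=r_+\theta^++r_-\theta^- ,
\eeq
so that $\mu=(1+2r_+r_-)/r^2$. The velocity is described by its rapidity $\chi$, where $\theta^\pm(W)=e^{\mp\chi}/\sqrt2$. Set
\beq \label{Pi}
\Pi^\pm=(\rho+p)e^{\pm2\chi}\,\theta^\pm+(p-\rho)\,\theta^\mp .
\eeq

\begin{Def} \label{Def_weak}
A bounded weak solution of \eqref{EE} consists of a null coframe, a Lipschitz function $r>0$, and functions $\rho,\chi$, with $\rho,p(\rho),\chi\in L^\infty$, such that in the sense of distributions
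\begin{align}
dr_\pm\mp r_\pm\,\omega&=-\tfrac r2\big(\Pi^\pm+\mu\,\theta^\mp\big), \label{E1}\\
d\omega&=-K\,\theta^+\wedge\theta^-,\qquad K=\mu-\rho-p. \label{E2}
\end{align}
\end{Def}

When $h$ is Lipschitz we always use a Lipschitz coframe. Then \eqref{E1}--\eqref{E2} are equivalent to \eqref{EE} in the usual distributional sense, and the Riemann tensor of $g$ is bounded, (Appendix \ref{Sec_appendix}). In SSC we take
\beq \label{SSC_frame}
\theta^\pm=\tfrac1{\sqrt2}\big(\sqrt A\,dt\mp\sqrt B\,dr\big).
\eeq
This is a null coframe as soon as $\log A$, $\log B$, $A_r$ and $B_t$ are bounded, so the definition also covers solutions in SSC for which $A_t$ is not controlled.

\subsection{Smoothing to $C^{1,1}$}

Our main theorem requires no entropy condition and no bound on the variation.

\begin{Thm} \label{Thm_affine}
Assume $p=\sigma\rho+p_0$ with constants $\sigma\neq1$ and $p_0$. Near every point of a bounded weak solution there is a bi-Lipschitz change of coordinates on $Q$ after which $h$ and $r$, and hence $g$, are $C^{1,1}$. If $h$ is Lipschitz, the change of coordinates is $C^{1,1}$. In particular, the solutions of Groah and Temple contain no regularity singularities.
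\end{Thm}

The theorem covers dust, radiation, vacuum regions and trapped regions. In the new coordinates the geodesic equation has Lipschitz coefficients. Thus geodesics are unique and depend Lipschitz continuously on their data across all shock interactions, and the exponential map is locally bi-Lipschitz \cite{KSS,Minguzzi}. By comparison, the uniqueness theorem in \cite{RT_geo} assumes curvature in $W^{1,q}$, $q>4$, which excludes shocks.

The result extends to the centre of symmetry. In SSC the mass inside radius $r$ is proportional to $r^3\mu$, and a bound on $\mu$ is necessary for the curvature to be bounded.

\begin{Thm} \label{Thm_centre}
Assume $p=\sigma\rho+p_0$, $\sigma\neq1$. Consider a bounded weak solution in SSC for $t$ in an open interval and $0<r<r_0$. Assume that $\rho,\chi,\mu$ are bounded up to $r=0$, and that $t$ is normalized by $A\to1$ as $r\to0$. Then near every point of the centre there are coordinates on spacetime, bi-Lipschitz related to the Cartesian coordinates $(t,r\mathbf n)$, $\mathbf n\in S^2$, in which $g\in C^{1,1}$.
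\end{Thm}

For general pressure laws we assume, on an open interval $J$,
\beq \label{P}
p\in C^\infty(J),\qquad 0<p'<1,\qquad \rho+p>0,
\eeq
and we require $\rho$ to take values in a compact subset of $J$. The entropy density is $s=\exp\int\frac{d\rho}{\rho+p}$, and an {\it entropy solution} is a bounded weak solution with $\dv_g(sW)\geq0$ in the sense of distributions.

\begin{Thm} \label{Thm_BV}
Assume \eqref{P}. Consider an entropy solution for which $h$ is Lipschitz in coordinates $(t,x)$, the lines $t={\rm const}$ are spacelike, and the total variation of $(\rho,\chi)(t,\cdot)$ is essentially bounded in $t$. Then near every point of $Q$ there is a $C^{1,1}$ change of coordinates after which $g\in C^{1,1}$.
\end{Thm}

Neither smallness of the variation nor genuine nonlinearity is required.

\subsection{Existence of regularity singularities}

A {\it Chaplygin law} is a law of the form $p=-\Lambda-\nu^2/(\rho-\Lambda)$, with constants $\Lambda$ and $\nu>0$.

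\begin{Thm} \label{Thm_sing}
Assume \eqref{P}, and assume $p$ is not affine. Then there is a bounded weak solution with Lipschitz metric which has a regularity singularity. More precisely:
\begin{enumerate}[(i)]
\item If $p$ is not a Chaplygin law, there is a solution with $g\in C^1$ for which every point is a regularity singularity.
\item If $p$ is a Chaplygin law, there is a solution with a regularity singularity for which $\rho$ and $\chi$ are continuous and $\dv_g(sW)=0$.
\end{enumerate}
\end{Thm}

Here all $C^{1,1}$ transformations of the four coordinates are allowed, whether or not they respect the symmetry. Theorems \ref{Thm_affine} and \ref{Thm_sing} together give a classification: {\it under \eqref{P}, all spherically symmetric bounded weak solutions are free of regularity singularities if and only if $p$ is affine.} In particular, Theorem \ref{Thm_affine} cannot be deduced from a bound on the curvature alone.

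\section{The Einstein equations in null coordinates} \label{Sec_null}

Let $D_\delta(z_0)$ denote the disc of radius $\delta$ about $z_0\in\R^2$.

\begin{Lemma} \label{Lemma_null}
Near each point $z_0$ of a bounded weak solution there are bi-Lipschitz coordinates $(u,v)$, ranging over a square centred at the image of $z_0$, and Lipschitz functions $a,b$, such that
$$\theta^+=e^a\,du,\qquad \theta^-=e^b\,dv .$$
The function $\phi=a+b$ satisfies $\phi_{uv}=e^\phi K$ and vanishes on both coordinate lines through $z_0$.

More precisely, for each compact convex set $\mathcal C$ of invertible matrices there are constants $\epsilon_0,c,C>0$ with the following property. If on $D_\delta(z_0)$ the coframe takes values in $\mathcal C$ and $\delta|d\theta^\pm|+\delta^2|K|\leq\epsilon\leq\epsilon_0$, then the square can be taken of side $c\delta$, and $|a|+|b|\leq C\epsilon$.
\end{Lemma}

\begin{proof}
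The last hypothesis holds at any point for small $\delta$, and by scaling we may take $\delta=1$. Let $\theta=\theta_1dx^1+\theta_2dx^2$ be a mollification of $\theta^+$. The vector field $Z=(\theta_2,-\theta_1)$ takes values in a fixed compact convex set not containing $0$, so it is uniformly transverse to a fixed line through $z_0$. Solve $Za=\partial_1\theta_2-\partial_2\theta_1$ with $a=0$ on that line. On a disc of fixed size, $|a|\leq C\epsilon$ and $e^{-a}\theta$ is closed. As the mollification is removed, $\theta\to\theta^+$ in $L^1$ and a subsequence of $e^{-a}$ converges weak-$*$. We obtain $e^{-a}\theta^+=du$ with $|a|\leq C\epsilon$, and likewise $e^{-b}\theta^-=dv$.

The Jacobian of $(u,v)$ lies in the closed $C\epsilon$-neighborhood of $\mathcal C$, which for small $\epsilon_0$ is again a compact convex set of invertible matrices. Averaging it along segments shows that $(u,v)$ is bi-Lipschitz, so its image contains a square of fixed size, which we centre at $0$. Bi-Lipschitz maps commute with $d$ on bounded forms with bounded exterior derivative \cite[Ch.~X]{Whitney}. In the new coordinates \eqref{structure} therefore says that $a_v,b_u\in L^\infty$ and
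$$\omega=b_u\,du-a_v\,dv,$$
and \eqref{E2} says that $\phi_{uv}=e^\phi K$. Hence
$$\phi=f_1(u)+f_2(v)+\int_0^u\!\!\int_0^v e^\phi K,\qquad |f_1|+|f_2|\leq C\epsilon .$$
Replace $u$ by $\int_0^ue^{f_1}$ and $v$ by $\int_0^ve^{f_2}$. This removes $f_1$ and $f_2$, so $\phi$ is Lipschitz and vanishes on the axes. Finally, $a_u=\phi_u-b_u$ and $b_v=\phi_v-a_v$ are now bounded too.
\end{proof}

If $\theta^\pm$ are Lipschitz, so are $du$ and $dv$, and the change of coordinates is $C^{1,1}$. In all cases $r_\pm$ are Lipschitz by \eqref{E1}. Since $r_u=e^ar_+$ and $r_v=e^br_-$, we have
\beq \label{r_reg}
h=-2e^\phi\,du\,dv,\qquad r\in C^{1,1},\qquad \mu=\frac{1+2e^{-\phi}r_ur_v}{r^2}\in C^{0,1}.
\eeq
After replacing $\chi$ by $\chi+\frac12(a-b)$, equations \eqref{E1}--\eqref{E2} read
\begin{align}
\tau[r,\phi]&=\begin{pmatrix}(\rho+p)e^{2\chi}&p-\rho\\ p-\rho&(\rho+p)e^{-2\chi}\end{pmatrix}, \label{N1}\\
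\phi_{uv}&=e^\phi(\mu-\rho-p), \label{N2}
\end{align}
where
\beq \label{tau}
\tau[r,\phi]\equiv-\frac2{re^\phi}\begin{pmatrix}r_{uu}-\phi_ur_u&r_{uv}\\ r_{uv}&r_{vv}-\phi_vr_v\end{pmatrix}-\mu\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\eeq
Conversely, a solution of \eqref{N1}--\eqref{N2} with $\phi\in C^{0,1}$, $0<r\in C^{1,1}$ and bounded fluid variables is a bounded weak solution, with $a=b=\phi/2$.

\section{Conditions for metric smoothing} \label{Sec_conditions}

This section is not needed for Theorems \ref{Thm_affine} and \ref{Thm_centre}. The first lemma is the tool for Theorem \ref{Thm_BV}. Write $\osc(f;\mathcal B)=\inf_{c\in\R}|\mathcal B|^{-1}\int_{\mathcal B}|f-c|$.

\begin{Lemma} \label{Lemma_cone}
Let $h$ be a Lipschitz metric near $z_0\in\R^2$ with $K\in L^\infty$. Assume that for some $\delta_0>0$ and some open disc $\mathcal B$ with $0\notin\overline{\mathcal B}$,
\beq \label{cone}
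\esssup_{z\in D_{\delta_0}(z_0)}\ \int_0^{\delta_0}\osc(K;z+\lambda\mathcal B)\,\frac{d\lambda}\lambda<\infty .
\eeq
Then a $C^{1,1}$ change of coordinates near $z_0$ makes $h$ of class $C^{1,1}$.
\end{Lemma}

\begin{proof}
We use the main theorem of \cite{RT_opt}: if a connection on an open subset of $\R^n$ is in $L^{2q}$ and its curvature is in $L^q$, $\max\{n/2,2\}<q<\infty$, then locally a $W^{2,2q}$ change of coordinates makes the connection $W^{1,q}$. With $n=2$ and $q=4$, this gives coordinates in which the Christoffel symbols $\Gamma$ of $h$ are $C^{0,1/2}$. The change is $C^{1,1}$ by the connection transformation law, because both connections are bounded. Any $C^1$ change of coordinates $y$ preserves \eqref{cone}. Indeed, if the closure of a disc $\mathcal B'$ lies in $Dy(z_0)\mathcal B$, then $y(z)+\lambda\mathcal B'\subset y(z+\lambda\mathcal B)$ for $z$ near $z_0$ and small $\lambda$. So assume $\Gamma\in C^{0,1/2}$ and $z_0=0$.

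Fix $\eta\in C_0^\infty(\mathcal B)$ with $\int\eta=1$, and for compactly supported $f$ define
$$H^{kl}f(z)=\int_0^\infty\!\!\int\lambda\,w^kw^l\,\eta(w)f(z+\lambda w)\,dw\,d\lambda .$$
Integration by parts in $\lambda$ gives $H^{kl}\partial_k\partial_lf=f$. Each $H^{kl}$ is convolution with a kernel which is homogeneous of degree $0$ and smooth off the origin. Thus, on compactly supported functions, $\partial H^{kl}$ maps $L^\infty$ to $C^{0,1/2}$, and the singular integral $\partial^2H^{kl}$ preserves $C^{0,1/2}$. Moreover,
\beq \label{H_bound}
\|\partial^2H^{kl}f\|_{L^\infty(D_\delta)}\leq C\esssup_{z\in D_\delta}\int_0^\infty\osc(f;z+\lambda\mathcal B)\,\frac{d\lambda}\lambda .
\eeq
To see this, restrict the integral defining $H^{kl}f$ to $\lambda>\epsilon$. Its second derivatives are then $\int_\epsilon^\infty\!\int f(z+\lambda w)\,\partial^2(w^kw^l\eta)\,dw\,\frac{d\lambda}\lambda$. Use that $\partial^2(w^kw^l\eta)$ has mean zero, and let $\epsilon\to0$.

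Let $\zeta\in C_0^\infty(D_\delta)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ near $0$. For each coordinate function $x^m$, solve
$$y=x^m+H^{kl}F_{kl},\qquad F_{kl}=\zeta\,\Gamma^i_{kl}\,\partial_iy .$$
The linear map $y\mapsto H^{kl}F_{kl}$ has norm $O(\delta)$ on $C^1(\overline{D_\delta})$. So for small $\delta$ there is a solution with $dy=dx^m+O(\delta)$, and the two solutions are coordinates. The mapping properties above give $y\in C^{1,1/2}$, then $F\in C^{0,1/2}$, then $y\in C^{2,1/2}$.

Set $\mathcal R_{jkl}=\partial_jF_{kl}-\partial_kF_{jl}$. The curvature tensor of $h$ is $K$ times a Lipschitz tensor, so $\mathcal R_{jkl}=f_1K+f_2$ with compactly supported $f_1,f_2\in C^{0,1/2}$. By \eqref{cone}, the right hand side of \eqref{H_bound} is finite for $f=\mathcal R_{jkl}$. Therefore
$$\partial_i\partial_jy-F_{ij}=H^{kl}\big(\partial_i\partial_jF_{kl}-\partial_k\partial_lF_{ij}\big)=\partial_iH^{kl}\mathcal R_{jkl}+\partial_kH^{kl}\mathcal R_{ilj}$$
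is Lipschitz. Near $0$ the left hand side is the covariant Hessian of $y$. The Christoffel symbols in $y$-coordinates are, up to sign, the components of the covariant Hessians of the coordinate functions. So they are Lipschitz, and $h\in C^{1,1}$.
\end{proof}

The other two lemmas are the tools for Theorem \ref{Thm_sing}.

\begin{Lemma} \label{Lemma_necessary}
Let $g=-2e^\phi du\,dv+r^2d\Omega^2$, with $\phi$ and $r>0$ Lipschitz. If some point over $z_0\in Q$ is not a regularity singularity, then near $z_0$ we have $\phi_{uv}=\partial_uY^1+\partial_vY^2$ with Lipschitz functions $Y^1,Y^2$.
\end{Lemma}

\begin{proof}
Let $y^0,\dots,y^3$ be $C^{1,1}$ coordinates in which the connection is Lipschitz. Then each $y^m$ has Lipschitz covariant Hessian in the original coordinates. Its $uu$ and $uv$ components are $y^m_{uu}-\phi_uy^m_u$ and $y^m_{uv}$. Choose $m$ so that $y^m_u\neq0$ at the point. Then
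$$Y^1=\partial_v\log|y^m_u|,\qquad Y^2=\partial_u\big(\phi-\log|y^m_u|\big)$$
agree almost everywhere with Lipschitz functions. Now restrict to almost any surface on which the angles are constant.
\end{proof}

\begin{Lemma} \label{Lemma_product}
There are measurable sets $X^1,X^2\subset(0,1)$ with the following property. If $F:\{0,1\}^2\to\R$ satisfies
$$F(1,1)-F(1,0)-F(0,1)+F(0,0)\neq0,$$
then $F\big(\one_{X^1}(y_1),\one_{X^2}(y_2)\big)$ is not the divergence of a Lipschitz vector field on $(0,1)^2$.
\end{Lemma}

\begin{proof}
Let $n_k=(2k-1)^2$ and $m_k=(2k)^2$. For $k\geq0$, let $X^1_k$ be the set of numbers in $(0,1)$ whose binary digits in places $n_1,\dots,n_k$ vanish. Define $X^2_k$ in the same way with $m_1,\dots,m_k$. Put $w_i=(-1)^k$ on $X^i_k\setminus X^i_{k+1}$, and $X^i=\{w_i=1\}$. The mean of $w_i$ over $X^i_k$ is $(-1)^k/3$.

The function in the lemma is a non-zero multiple of $w_1(y_1)w_2(y_2)$ plus bounded functions of one variable, and the latter are divergences of Lipschitz fields. So it suffices to rule out $\dv Y=w_1w_2$ for a field $Y$ with Lipschitz constant $M<\infty$. Let $\alpha_{k,l}$ and $\beta_{k,l}$ be the means of $\partial_1Y^1$ and $\partial_2Y^2$ over $X^1_k\times X^2_l$. Then
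$$\alpha_{k,l}+\beta_{k,l}=\tfrac19(-1)^{k+l}.$$
The set $X^2_k$ is a union of intervals of length $2^{-m_k}$. Hence the mean of $\partial_2Y^2(y_1,\cdot)$ over $X^2_k$ is Lipschitz in $y_1$, with constant $2M2^{m_k}$. The set $X^1_k$ is the union of $X^1_{k+1}$ and its translate by $2^{-n_{k+1}}$. This gives the first of the estimates
$$|\beta_{k+1,k}-\beta_{k,k}|\leq M2^{m_k-n_{k+1}},\qquad |\alpha_{k+1,k+1}-\alpha_{k+1,k}|\leq M2^{n_{k+1}-m_{k+1}},$$
and the second follows by exchanging the variables. Both bounds tend to $0$. Thus $\alpha_{k+1,k+1}-\alpha_{k,k}\to-\frac29$, which contradicts $|\alpha_{k,k}|\leq M$.
\end{proof}

We will also use that, by the Arzel\`a-Ascoli Theorem, the set of divergences of fields with Lipschitz constant at most $M$ is closed under distributional limits.

\section{Proofs of the theorems} \label{Sec_proofs}

\subsection{Affine pressure laws - Proof of Theorem \ref{Thm_affine}}

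We show that the coordinates of Lemma \ref{Lemma_null} already work, by computing the curvature of $r^{2\kappa}h$. With $\kappa=\frac{1+\sigma}{1-\sigma}$, the pressure law reads
$$\rho+p=\kappa(\rho-p)+(1+\kappa)p_0 .$$
The off-diagonal entry of \eqref{N1} gives $e^\phi(\rho-p)=e^\phi\mu+2r_{uv}/r$. Substituting both into \eqref{N2} eliminates the fluid:
\beq \label{phi_eqn}
\phi_{uv}+2\kappa\,\frac{r_{uv}}r=e^\phi\big((1-\kappa)\mu-(1+\kappa)p_0\big).
\eeq
Thus $\psi=\phi+2\kappa\log r$ satisfies
$$\psi_{uv}=F\equiv e^\phi\big((1-\kappa)\mu-(1+\kappa)p_0\big)-2\kappa\,\frac{r_ur_v}{r^2},$$
and $F$ is Lipschitz by \eqref{r_reg}. Since $\phi$ vanishes on the axes,
$$\psi(u,v)=2\kappa\log\frac{r(u,0)\,r(0,v)}{r(0,0)}+\int_0^u\!\!\int_0^vF .$$
The first term is $C^{1,1}$ because $r$ is. The second derivatives of the integral are $\int_0^vF_u$, $F$ and $\int_0^uF_v$, which are bounded. Hence $\psi\in C^{1,1}$, and so $\phi=\psi-2\kappa\log r\in C^{1,1}$. The regularity of the change of coordinates was established in Section \ref{Sec_null}.
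\hfill $\Box$

\subsection{The centre of symmetry - Proof of Theorem \ref{Thm_centre}}

We repeat the last argument on squares whose size is proportional to their distance from the centre, and then average the resulting coordinates.

For the coframe \eqref{SSC_frame} we have $r_\pm=\mp(2B)^{-1/2}$ and $r^2\mu=1-1/B$, so $B=1+O(r^2)$. Adding the two equations \eqref{E1} shows that the components of $\omega$ in the coframe are $O(r)$. The formula for $d(\theta^++\theta^-)$ in \eqref{structure} then gives $\partial_r\log A=O(r)$, so $A=1+O(r^2)$. With $u_0=(t-r)/\sqrt2$ and $v_0=(t+r)/\sqrt2$, we conclude that
$$\theta^+=du_0+O(r^2),\quad\theta^-=dv_0+O(r^2),\quad d\theta^\pm=O(r),\quad K=O(1).$$
At a point $z_j$ with small $\delta=r(z_j)$, apply Lemma \ref{Lemma_null} on $D_{\delta/2}(z_j)$ with $\epsilon=C\delta^2$. Add constants so that the resulting coordinates $(u_j,v_j)$ equal $(u_0,v_0)$ at $z_j$. Then
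\beq \label{close}
(u_j,v_j)-(u_0,v_0)=O(\delta^3),\qquad d(u_j,v_j)-d(u_0,v_0)=O(\delta^2).
\eeq

In such a chart, write $f\in O_m^k$ if $|\partial^if|\leq C\delta^{k-i}$ for $0\leq i\leq m$, with $C$ independent of $z_j$. We drop the index $j$ for the moment, and put $R=(v-u)/\sqrt2$ and $\zeta=\log(r/R)$. Integrating $\phi_{uv}=O(1)$ gives $\phi\in O_1^2$. Next, \eqref{N1} gives $\partial^2r=O(\delta)$. With \eqref{close}, it follows that $r-R\in O_2^3$ and $\zeta\in O_2^2$, and by \eqref{r_reg} that $\mu\in O_1^0$. Since
$$\frac{r_{uv}}r=\zeta_{uv}+\zeta_u\zeta_v+\frac{R_u\zeta_v+R_v\zeta_u}R,$$
equation \eqref{phi_eqn} gives $(\phi+2\kappa\zeta)_{uv}\in O_1^0$. Integrating from the coordinate lines through $z_j$ as before, we obtain $\phi\in O_2^2$.

Where two charts overlap, their values of $\delta$ are comparable. There $u_k$ is locally a function of $u_j$, and $v_k$ is a function of $v_j$, and their derivatives satisfy
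$$\log u_k'+\log v_k'=\phi_j-\phi_k .$$
Differentiate this twice in $u_j$, and twice in $v_j$. Together with \eqref{close}, this shows that $u_k-u_j$ and $v_k-v_j$ lie in $O_3^3$.

Choose the points $z_j$ as in a Whitney covering, so that the charts have bounded overlap and their middle halves cover the region $r>0$ near the given point of the centre. Normalizing smooth bump functions of $(u_j,v_j)$ gives a partition of unity $\eta_j$ which lies in $O_3^0$ in every chart. Define
$$\hat u=\sum\eta_ju_j,\qquad\hat v=\sum\eta_jv_j,\qquad \hat t=\frac{\hat u+\hat v}{\sqrt2},\qquad\hat r=\frac{\hat v-\hat u}{\sqrt2}.$$
Then $\hat u-u_j$ and $\hat v-v_j$ lie in $O_3^3$ in chart $j$. By \eqref{close}, the map $(t,r\mathbf n)\mapsto(\hat t,\hat r\mathbf n)$ fixes the centre and has differential $I+O(r^2)$, so it is bi-Lipschitz near the centre.

In the new coordinates, $g$ differs from the Minkowski metric by a combination of $d\hat t^2$, $d\hat t\,d\hat r$, $d\hat r^2$ and $\hat r^2d\Omega^2$ with coefficients in $O_2^2$. The Cartesian components of these four tensors are smooth off the centre and homogeneous of degree $0$. Hence the $i$-th Cartesian derivatives of the difference are $O(\hat r^{2-i})$ for $i\leq2$, and $g$ is $C^{1,1}$ across the centre.
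\hfill $\Box$

\subsection{Entropy solutions - Proof of Theorem \ref{Thm_BV}}

We verify \eqref{cone} for a cone of spacelike directions. The discs $z+\lambda\mathcal B$ at widely different scales then have disjoint domains of dependence on the time slice through $z$, and the entropy inequality bounds the oscillation on each disc by the variation on its domain of dependence.

Write $U=(\rho,\chi)$, and work in a compact neighborhood of the point. The functions $r,r_\pm,\mu$ are Lipschitz and $d\theta^\pm,d\omega$ are bounded, so \eqref{E1} implies $d\Pi^\pm\in L^\infty$. Orient $Q$ by $\theta^+\wedge\theta^-$. The entropy inequality says $d(r^2\Sigma)\geq0$, where $\Sigma=s(e^{-\chi}\theta^--e^\chi\theta^+)$. Hence $d\Sigma\geq-C\theta^+\wedge\theta^-$.

Let $\Theta=(\rho+p)/s$, so that $dp=s\,d\Theta$. For a constant state $\bar U$ in a compact rectangle containing the range of $U$, define
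$$\mathcal E=e^{\bar\chi}\Pi^--e^{-\bar\chi}\Pi^+-2\bar\Theta\,\Sigma+2\bar p\,\big(e^{-\bar\chi}\theta^--e^{\bar\chi}\theta^+\big).$$
Then $d\mathcal E\leq C\theta^+\wedge\theta^-$, uniformly in $\bar U$. Using \eqref{Pi} and $\rho+p=s\Theta$, we find $\mathcal E=Z^+\theta^--Z^-\theta^+$, where
\begin{align*}
Z^\pm&=e^{\mp\bar\chi}\Big[\frac s\Theta\big(\Theta e^{\pm(\bar\chi-\chi)}-\bar\Theta\big)^2+N\Big],\\
N&=2(\bar p-p)-\frac s\Theta\big(\bar\Theta^2-\Theta^2\big).
\end{align*}
Now $d\Theta/d\rho>0$, and
$$\frac{d(2p)}{d(\Theta^2)}=\frac s\Theta,\qquad\frac d{d\rho}\log\frac s\Theta=\frac{1-p'}{\rho+p}>0 .$$
So $2p$ is a uniformly convex function of $\Theta^2$ on compact sets, and $N$ is its first order Taylor remainder. It follows that both $Z^\pm$ are comparable to $|U-\bar U|^2$.

We may assume that $t$ increases along $W$. The vector field $Z$ with $\theta^\pm(Z)=Z^\pm$ is future causal, and $\dv_hZ\leq C$. Its coordinate components, multiplied by $|\det h|^{1/2}$, are functions $e_0,e_1$ with
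\beq \label{rel_entropy}
\partial_te_0+\partial_xe_1\leq C,\qquad|e_1|\leq Le_0,\qquad C^{-1}e_0\leq|U-\bar U|^2\leq Ce_0,
\eeq
where $L\geq1$ bounds the coordinate speed of light.

Let $\mathcal B$ be the disc of radius $\frac12$ about $(t,x)=(1,4L)$. Let $z=(t_0,x_0)$, where $t_0$ is a Lebesgue point of $t\mapsto U(t,\cdot)\in L^1$ at which the variation bound holds. Almost every $z$ is of this form. The disc $z+\lambda\mathcal B$ lies in the triangle with sides of speed $\pm L$ over the base
$$\{t_0\}\times I_\lambda,\qquad I_\lambda=(x_0+2L\lambda,\,x_0+6L\lambda).$$
Let $V_\lambda$ be the variation of $U(t_0,\cdot)$ on $I_\lambda$, and take for $\bar U$ its mean on $I_\lambda$. Integrate \eqref{rel_entropy} over the part of the triangle below time $t$. The lateral fluxes have the favorable sign, so for almost every $t$ the integral of $|U-\bar U|^2$ over the section at time $t$ is at most $C(\lambda V_\lambda^2+\lambda^2)$. Since $K=\mu-\rho-p$ and $\mu$ is Lipschitz, integration in $t$ gives
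$$\osc(K;z+\lambda\mathcal B)\leq C\big(V_\lambda+\lambda^{1/2}\big).$$
By Fubini's theorem, $\int_0^{\delta_0}V_\lambda\,d\lambda/\lambda$ is at most $\log3$ times the total variation of $U(t_0,\cdot)$. This proves \eqref{cone}, and Lemma \ref{Lemma_cone} smooths $h$ to $C^{1,1}$. The function $r$ is $C^{1,1}$ by \eqref{structure} and \eqref{E1}, and remains so under a $C^{1,1}$ change of coordinates.
\hfill $\Box$

\subsection{Singularities at every point - Proof of Theorem \ref{Thm_sing} (i)}

The solutions oscillate between the two sides of a shock. The ratio of the jumps in $\rho+p$ and $\rho-p$ plays the role of the exponent $\kappa$. When $p$ is not affine this ratio varies from shock to shock, and its variation produces the products of Lemma \ref{Lemma_product} in the curvature.

\smallskip\noindent{\it Step 1: A family of shocks.} Set
$$\mathcal G=p''+\frac{2p'(1-p')}{\rho+p}.$$
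The Chaplygin laws solve $\mathcal G=0$, and they realize all initial values $(\rho,p,p')$ allowed by \eqref{P}. So they are the only solutions, and in our case $\mathcal G\not\equiv0$. The sets $\{\mathcal G=0\}$ and $\{p''=0\}$ are disjoint, closed, proper subsets of the interval $J$. Hence there is $\rho_0$ at which $\mathcal G\neq0$ and $p''\neq0$.

Let $\xi=du-dv$ and $E=\xi\otimes\xi$. On symmetric $2\times2$ matrices, the linear map
$$\pi\tau=(j,k)=\big(\tfrac12(\tau_{11}-\tau_{22}),\ \tfrac12(\tau_{11}+\tau_{22})+\tau_{12}\big)$$
has kernel $\R E$, and $(\pi\tau,\tau_{12})$ are linear coordinates. For the fluid matrix in \eqref{N1},
$$j=(\rho+p)\sinh2\chi,\qquad k=k(\rho,j)\equiv\sqrt{(\rho+p)^2+j^2}+p-\rho .$$
At $\rho_0$, take $j_0=2(\rho+p)\sqrt{p'}/(1-p')$. Differentiation gives $k_\rho=0$ and $k_{\rho\rho}=2\mathcal G/(1+p')\neq0$ at $(\rho_0,j_0)$. So there are $\rho_-<\rho_0<\rho_+$, as close to $\rho_0$ as we like, at which $k(\cdot,j_0)$ has the same value $k_0$ and non-zero derivative. By the implicit function theorem, they extend to smooth solutions $\rho_\pm(j,k)$ of $k(\rho,j)=k$ near $(j_0,k_0)$.

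The differential $d\rho_\pm$ is a non-zero multiple of $dk-j\big((\rho+p)^2+j^2\big)^{-1/2}dj$, evaluated at $\rho_\pm$. These two forms are independent, because $j_0>0$ and $\rho+p$ is positive and strictly increasing. Thus $(\rho_-,\rho_+)$ are local coordinates. Since $p''\neq0$, the slope $[p]/[\rho]$ has non-zero derivative in $\rho_+$, where brackets denote the jump from $\rho_-$ to $\rho_+$. Therefore
$$\kappa(j,k)=\frac{[\rho+p]}{[\rho-p]}$$
has non-zero differential. Matrices of the form $\xi'\otimes\xi'$ span the symmetric matrices. So we can choose a constant covector $\xi'$ with both components non-zero, and a small disc $\mathcal N$ about $(j_0,k_0)$, such that $E'=\xi'\otimes\xi'$ satisfies
\beq \label{dkappa}
d\kappa(\pi E')\neq0\quad\text{on }\overline{\mathcal N}.
\eeq
Since $\pi E=0$, the covectors $\xi$ and $\xi'$ are independent.

Put $m_\pm=p(\rho_\pm)-\rho_\pm$, so that $m_+<m_-$. With $\rho_\pm,m_\pm,\kappa$ evaluated at $\pi\tau$, define
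\begin{gather*}
\mathcal U=\{\tau:\ \pi\tau\in\mathcal N,\ m_+<\tau_{12}<m_-\},\\
\Phi(\tau)=\rho_-+p(\rho_-)+\kappa\,(m_--\tau_{12}),\qquad \ell(\tau)=\frac{(m_--\tau_{12})(\tau_{12}-m_+)}{m_--m_+}.
\end{gather*}
The set $\mathcal U$ is open and bounded, and $\tau+\lambda\ell(\tau)E\in\mathcal U$ for $\tau\in\mathcal U$ and $|\lambda|\leq1$. If $\tau\in\overline{\mathcal U}$ and $\ell(\tau)=0$, then $\tau$ is a fluid matrix with density $\rho_-$ or $\rho_+$, and $\Phi(\tau)=\rho+p$. Extend the coefficients of $\Phi$ smoothly to all $(j,k)$. Then
\beq \label{Phi_affine}
\Phi(\tau+\lambda E)=\Phi(\tau)+\lambda\,\kappa(\pi\tau).
\eeq

\smallskip\noindent{\it Step 2: Subsolutions.} On the square $S=[0,\delta]^2$ consider the equation
\beq \label{relaxed}
\phi_{uv}=e^\phi\big(\mu-\Phi(\tau[r,\phi])\big).
\eeq
For given smooth $r$, this is a semilinear wave equation for $\phi$. Choose a quadratic polynomial $r_*$ with $r_*(0)=1$ and $\tau[r_*,0](0)\in\mathcal U$. Solve \eqref{relaxed} for $\phi_*$, with zero data on the sides $u=0$ and $v=0$. For small $\delta$, which we now fix, $r_*>\frac12$ and $\tau[r_*,\phi_*]\in\mathcal U$ on $S$.

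A {\it subsolution} is a smooth pair $(r,\phi)$ on $S$, at $C^1$ distance less than $\frac14$ from $(r_*,\phi_*)$, which solves \eqref{relaxed} and has $\tau[r,\phi]\in\mathcal U$ everywhere. Let $\mathcal X$ be the closure of the set of subsolutions in $C^1(S)^2$. It is a non-empty complete metric space. By \eqref{tau} and \eqref{relaxed}, $\partial^2r$ and $\phi_{uv}$ are bounded uniformly on $\mathcal X$.

We will use the following correction procedure. Let $(r^\epsilon,\tilde\phi^\epsilon)$ be smooth pairs, within $O(\epsilon)$ in $C^1$ of a fixed subsolution, with $\partial^2r^\epsilon$ bounded. Suppose they satisfy \eqref{relaxed} up to an error whose $L^1$ norm on every horizontal and vertical segment is $O(\epsilon)$. Then \eqref{relaxed} has a smooth solution $(r^\epsilon,\phi^\epsilon)$ with $\|\phi^\epsilon-\tilde\phi^\epsilon\|_{C^1}=O(\epsilon)$. Indeed, $\psi=\phi^\epsilon-\tilde\phi^\epsilon$ must solve $\psi_{uv}=F^\epsilon(u,v,\psi,\partial\psi)+\text{error}$, where $F^\epsilon$ is smooth and vanishes at $(\psi,\partial\psi)=0$. After a cut-off outside $|\psi|+|\partial\psi|\leq1$, it is Lipschitz in $(\psi,\partial\psi)$ uniformly in $\epsilon$. With zero data on the two sides, Picard iteration is a contraction in the $C^1$ norm with weight $e^{-C(u+v)}$, and gives $\psi=O(\epsilon)$. The correction changes $\tau$ by $O(\epsilon)$. So if $\tau[r^\epsilon,\tilde\phi^\epsilon]$ stays in a compact subset of $\mathcal U$, then $(r^\epsilon,\phi^\epsilon)$ is a subsolution for small $\epsilon$.

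\smallskip\noindent{\it Step 3: The generic element of $\mathcal X$ is a solution.} Given a subsolution with $\tau=\tau[r,\phi]$, put $c_\epsilon=\ell(\tau)\cos\frac{u-v}\epsilon$ and
$$r^\epsilon=r+\tfrac12\epsilon^2re^\phi c_\epsilon,\qquad\tilde\phi^\epsilon=\phi-\epsilon^2e^\phi\kappa(\pi\tau)\,c_\epsilon .$$
Then $\tau[r^\epsilon,\tilde\phi^\epsilon]=\tau+c_\epsilon E+O(\epsilon)$. By \eqref{Phi_affine}, both sides of \eqref{relaxed} change by $-e^\phi\kappa c_\epsilon+O(\epsilon)$. After correction we obtain subsolutions converging to $(r,\phi)$ in $C^1$, with
\beq \label{gain}
\big\|\tau[r^\epsilon,\phi^\epsilon]-\tau\big\|_{L^2}^2\longrightarrow\tfrac12|E|^2\int_S\ell(\tau)^2 .
\eeq

The map $\tau:\mathcal X\to L^2(S)$ is weakly continuous, because \eqref{tau} is affine in $\partial^2r$. Its mollifications are therefore strongly continuous, and they converge to it at each point of $\mathcal X$. So $\tau$ is of Baire class one, and its points of strong continuity form a residual set.

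Let $(r,\phi)$ be such a point, and let subsolutions $(r_n,\phi_n)$ converge to it. Perturb each of them as above, with $\epsilon$ so small that the perturbed sequence has the same limit. The values of $\tau$ along both sequences converge strongly to $\tau[r,\phi]$, so \eqref{gain} forces $\int\ell(\tau[r_n,\phi_n])^2\to0$. Hence $\tau[r,\phi]\in\overline{\mathcal U}$ and $\ell(\tau[r,\phi])=0$ almost everywhere, and \eqref{relaxed} passes to the limit. By Step 1, $(r,\phi)$ solves \eqref{N1}--\eqref{N2} with bounded fluid variables.

\smallskip\noindent{\it Step 4: The generic element of $\mathcal X$ is singular everywhere.} For a disc $D\subset S$ and $M\in\mathbb N$, let $\mathcal X_{D,M}\subset\mathcal X$ be the closed set of pairs for which $\phi_{uv}$ is, on $D$, the divergence of a field with Lipschitz constant at most $M$. We claim that it has empty interior.

Otherwise it contains a neighborhood of a subsolution $(r,\phi)$. Let $z_0$ be the centre of $D$, and put $y_1=\xi\cdot(z-z_0)$ and $y_2=\xi'\cdot(z-z_0)$. Fix $\gamma>0$ so small that $\tau+\gamma(\lambda_1E+\lambda_2E')\in\mathcal U$ on $S$ for all $\lambda_1,\lambda_2\in[0,1]$. For $w_1,w_2\in C_0^\infty(0,1)$ with values in $[0,1]$, let $\hat w_i''=w_i$ with $\hat w_i(0)=\hat w_i'(0)=0$, and set
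$$r^\epsilon=r-\tfrac12\gamma\epsilon^2re^\phi\big(\hat w_1(y_1/\epsilon)+\hat w_2(y_2/\epsilon)\big),\qquad\tilde\phi^\epsilon=\phi .$$
The $\hat w_i'$ are bounded, so $r^\epsilon-r=O(\epsilon)$ in $C^1$ and
$$\tau[r^\epsilon,\phi]=\tau+\gamma w_1(y_1/\epsilon)E+\gamma w_2(y_2/\epsilon)E'+O(\epsilon).$$
The error in \eqref{relaxed} is bounded, and it is $O(\epsilon)$ outside two strips of width $O(\epsilon)$ which are transverse to both axes. So the correction procedure applies. The resulting subsolutions $(r^\epsilon,\phi^\epsilon)$ lie in $\mathcal X_{D,M}$ for small $\epsilon$.

Now rescale by $1/\epsilon$ about $z_0$, which preserves the property defining $\mathcal X_{D,M}$, and let $\epsilon\to0$ in \eqref{relaxed}. With $\tau_0=\tau(z_0)$ and
$$F(\lambda_1,\lambda_2)=\Phi(\tau_0+\gamma\lambda_1E+\gamma\lambda_2E'),$$
we find that $F(w_1(y_1),w_2(y_2))$ is the divergence of a field on $(0,1)^2$ whose Lipschitz constant is bounded independently of $w_1,w_2$. Letting $w_i\to\one_{X^i}$ almost everywhere, we get the same for $F(\one_{X^1},\one_{X^2})$. But by \eqref{Phi_affine} and \eqref{dkappa},
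$$F(1,1)-F(1,0)-F(0,1)+F(0,0)=\gamma\big(\kappa(\pi\tau_0+\gamma\pi E')-\kappa(\pi\tau_0)\big)\neq0 .$$
This contradicts Lemma \ref{Lemma_product} and proves the claim.

By Baire's theorem, some solution from Step 3 lies in no $\mathcal X_{D,M}$ for which $D$ has rational centre and radius. Its metric is $C^1$. By Lemma \ref{Lemma_necessary}, every point over the interior of $S$ is a regularity singularity.
\hfill $\Box$

\subsection{The Chaplygin gas - Proof of Theorem \ref{Thm_sing} (ii)}

For this law the equations are semilinear in acoustic characteristic coordinates $(\alpha,\beta)$, so they can be solved for continuous data. The singularity appears where two rough sound waves cross.

Parametrize the law by $\rho=\Lambda+\nu\coth\vartheta$ and $p=-\Lambda-\nu\tanh\vartheta$, with $\vartheta>0$. We look for a coframe of the form
\beq \label{char_frame}
\theta^\pm=\ell_1e^{\mp(\chi+\vartheta)}d\alpha+\ell_2e^{\mp(\chi-\vartheta)}d\beta,\qquad\ell_1,\ell_2>0 .
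\eeq
The four components of $\theta^\pm$ determine $(\ell_1,\ell_2,\chi,\vartheta)$ smoothly, and we use them as unknowns in place of the fluid variables. We keep them near constant values for which $\rho\in J$. Define $\star d\alpha=d\alpha$ and $\star d\beta=-d\beta$. Since $\rho+p=2\nu/\sinh2\vartheta$ and $\rho-p=2\Lambda+2\nu\coth2\vartheta$, substitution of \eqref{char_frame} gives
\beq \label{chap}
\Pi^\pm=-2\Lambda\theta^\mp\mp2\nu\star\theta^\mp,\qquad(\rho+p)\,\theta^+\wedge\theta^-=-4\nu\ell_1\ell_2\,d\alpha\wedge d\beta .
\eeq

\smallskip\noindent{\it Step 1: Existence.} Write $\mathbf r=(r,r_+,r_-)$ and $(\theta^+,\theta^-,\omega)=P_1d\alpha+P_2d\beta$, with $P_i\in\R^3$. By \eqref{chap}, the equation for $dr$ in \eqref{structure} and the equations \eqref{E1} take the form
\beq \label{dr}
d\mathbf r=\Psi\equiv M_1(\mathbf r)P_1\,d\alpha+M_2(\mathbf r)P_2\,d\beta,
\eeq
with matrices $M_i$ that are smooth for $r>0$. Compute $d\Psi$, replacing $d\mathbf r$ by $\Psi$, and replacing $d\theta^\pm$ and $d\omega$ by their values from \eqref{structure} and \eqref{E2}. The first component of the result is $-\frac r2\sum_\pm(\Pi^\pm+\mu\theta^\mp)\wedge\theta^\pm$, which vanishes by \eqref{Pi}. The other two are $\pm\nu r\,d\star\theta^\mp$ plus terms depending smoothly on $(\mathbf r,P_1,P_2)$. We require them to vanish, and we add the gauge condition $d\star\omega=0$. Both $d$ and $d\star$ of $(\theta^+,\theta^-,\omega)$ are then prescribed, which amounts to a system
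\beq \label{goursat}
\partial_\beta P_1=F_1(\mathbf r,P_1,P_2),\qquad\partial_\alpha P_2=F_2(\mathbf r,P_1,P_2)
\eeq
with smooth $F_i$. We couple it to the $d\alpha$ component of \eqref{dr} everywhere, and to the $d\beta$ component on $\alpha=0$.

Fix $\mathbf r(0)$ with $r(0)>0$, and prescribe $P_1(\alpha,0)$ and $P_2(0,\beta)$. We take their $\omega$ components to be zero, and their four coframe components in a small open ball $\mathcal D\subset C^0([-\delta,\delta])^4$ about the chosen constants. For small $\delta$ the integrated equations are a contraction in $C^0([-\delta,\delta]^2)$. So there is a unique continuous solution. It depends continuously on the data, and it is smooth for smooth data.

Since $\partial_\beta P_1$ is continuous, $\mathbf r$ is $C^1$. By the construction of $F_1$ and $F_2$, the defect $\Delta=\partial_\beta\mathbf r-M_2P_2$ satisfies the linear equation $\partial_\alpha\Delta=(DM_1(\mathbf r)\Delta)P_1$. It vanishes on $\alpha=0$, hence everywhere. Thus \eqref{dr} holds, and we have a bounded weak solution with continuous $\rho$ and $\chi$. It is a uniform limit of smooth solutions, so $\dv_g(sW)=0$. In the coordinates of Lemma \ref{Lemma_null} its metric is Lipschitz.

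\smallskip\noindent{\it Step 2: Generic data are singular at the origin.} For integers $M>1/\delta$, let $\mathcal D_M$ be the set of data for which there are functions $Y_\pm$ on $D_{1/M}(0)$, of $C^{0,1}$ norm at most $M$, with
\beq \label{Y_eqn}
d\big(Y_+\theta^++Y_-\theta^-\big)=K\,\theta^+\wedge\theta^- .
\eeq
It is closed in $\mathcal D$. In null coordinates the right hand side is $\phi_{uv}\,du\wedge dv$, and $du,dv$ are Lipschitz multiples of $\theta^\pm$. By Lemma \ref{Lemma_necessary}, data outside all $\mathcal D_M$ produce a regularity singularity over the origin. By Baire's theorem, it suffices to show that $\mathcal D_M$ has empty interior.

Suppose it has an interior point. Fix a small $\gamma>0$, and let $f_1,f_2$ be continuous functions supported in $(0,1)$, with $|f_i|\leq\gamma$. Multiply the data $\theta^\pm_\alpha(\alpha,0)$ by $1\pm f_1(\alpha/\epsilon)$, and $\theta^\pm_\beta(0,\beta)$ by $1\pm f_2(\beta/\epsilon)$. The new data lie in $\mathcal D_M$. Rescale the square $(0,\epsilon)^2$ to unit size. By \eqref{goursat}, the components of the coframe converge uniformly, as $\epsilon\to0$, to those of the closed forms
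$$\hat\theta^\pm=\theta^\pm_\alpha(0)\big(1\pm f_1(\alpha)\big)\,d\alpha+\theta^\pm_\beta(0)\big(1\pm f_2(\beta)\big)\,d\beta .$$
Also $\omega=O(\epsilon)$ on the small square, so the terms $Y_\pm d\theta^\pm$ in \eqref{Y_eqn} tend to zero. A subsequence of $(Y_\pm(\epsilon\,\cdot)-Y_\pm(0))/\epsilon$ converges to functions $\hat Y_\pm$ with Lipschitz constant at most $M$. Since $\ell_1^2=\theta^+_\alpha\theta^-_\alpha$ and $\ell_2^2=\theta^+_\beta\theta^-_\beta$, equations \eqref{Y_eqn} and \eqref{chap} give in the limit
$$d\big(\hat Y_+\hat\theta^++\hat Y_-\hat\theta^-\big)=\mu(0)\,\hat\theta^+\wedge\hat\theta^-+c_0\sqrt{1-f_1^2}\,\sqrt{1-f_2^2}\;d\alpha\wedge d\beta,$$
with $c_0=4\nu\ell_1(0)\ell_2(0)>0$.

Finally, let $f_i$ run through sequences of rapidly alternating sign, with $f_i\to0$ weak-$*$ and $|f_i|\to\gamma\one_{X^i}$ almost everywhere. Along a subsequence the $\hat Y_\pm$ converge uniformly. The forms $\hat\theta^\pm$ converge weak-$*$ to constant forms. So does $\hat\theta^+\wedge\hat\theta^-$, because $f_1$ and $f_2$ depend on different variables. Hence
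$$\sqrt{1-\gamma^2\one_{X^1}(\alpha)}\ \sqrt{1-\gamma^2\one_{X^2}(\beta)}$$
is the divergence of a Lipschitz field on $(0,1)^2$. This contradicts Lemma \ref{Lemma_product}, since $(1-\sqrt{1-\gamma^2})^2\neq0$.
\hfill $\Box$

\section{Discussion of entropy solutions of infinite variation} \label{Sec_discussion}

Under \eqref{P}, and away from the centre, our theorems decide the existence of regularity singularities in two classes: all bounded weak solutions, and entropy solutions of bounded variation. Between them lies the class of bounded entropy solutions. There the question is decided for affine laws by Theorem \ref{Thm_affine}, and for Chaplygin laws by Theorem \ref{Thm_sing} (ii). The latter shows that the variation bound cannot simply be dropped from Theorem \ref{Thm_BV}. For the remaining laws we leave the question open, since we do not claim that the solutions in Theorem \ref{Thm_sing} (i) satisfy the entropy inequality. All our positive results depend on spherical symmetry, which makes the full curvature tensor an algebraic function of the fluid variables and of Lipschitz quantities.

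\appendix

\section{The weak form of the Einstein equations} \label{Sec_appendix}

For smooth $h$ and $r$, the Einstein tensor of \eqref{metric} is
$$G=-\frac2r\nabla^2r+\Big(\frac2r\Box_hr-\mu\Big)h+\Big(\frac{\Box_hr}r-K\Big)r^2d\Omega^2,$$
and the Riemann tensor is a linear expression in $K$, $\nabla^2r/r$ and $\mu$. These identities are linear in the second derivatives of $h$ and $r$, with coefficients depending only on $h$ and $r$, and the remaining terms are at most quadratic in first derivatives. By mollification they hold in the sense of distributions when $h$ and $r$ are Lipschitz.

The $h$-trace of the part of $G=2T$ tangent to $Q$ is the first equation in \eqref{key}. Substituting it back shows that \eqref{EE} is equivalent to
\beq \label{hessian}
\nabla^2r=r\Big[\Big(\frac\mu2-\rho\Big)h-(\rho+p)\,W\otimes W\Big],\qquad K=\mu-\rho-p .
\eeq
In particular, bounded fluid variables give a bounded Riemann tensor. In a Lipschitz null coframe we have $\nabla\theta^\pm=\mp\omega\otimes\theta^\pm$ and $d\omega=-K\theta^+\wedge\theta^-$, and
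$$\nabla^2r=(dr_+-r_+\omega)\otimes\theta^++(dr_-+r_-\omega)\otimes\theta^- .$$
As a $1$-form, $W=-(e^\chi\theta^++e^{-\chi}\theta^-)/\sqrt2$. Comparing coefficients turns \eqref{hessian} into \eqref{E1}--\eqref{E2}.

\end{document}
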